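# The two-point resistance of inhomogeneous cobweb networks: A hidden separation of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izmailian, Kenna and Wu expressed the resistance between any two nodes of the uniform $M\times N$ cobweb as a sum of $M$ terms. We obtain an exact sum of the same length for a class of cobwebs that need have neither rotational symmetry nor a Laplacian of product form. For every $M$ and $N$ the class contains all product cobwebs. For $M\ge4$ it has at least $2M+3N-4$ independent parameters, against their $2M+2N-2$. It also contains cobwebs built on triangular and irregular lattices. For isoradial conductances the terms of the sum are elementary, and the result extends the formula conjectured by Tan, Zhou and Yang. We also obtain the spanning tree generating function for the whole class.

## I. Introduction

Exact resistances in finite lattices have mostly been found by separating variables. Wu [1] treated rectangular lattices through the spectrum of the Laplacian. For the uniform cobweb, Tan, Zhou and Yang (TZY) [2] conjectured the resistance between the center and the boundary. Izmailian, Kenna and Wu (IKW) [3] proved the conjecture by writing the resistance between any two nodes as a single sum. Later work covered fans and globes [4,5], and cobwebs with a modified boundary or a modified line of spokes [6].

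These are all *product networks*: the conductance in each direction is a function of $x$ times a function of $y$. Green functions of products reduce to those of their factors [7], and rotational symmetry allows a similar reduction. When neither property holds, the closest exact result we know is Kenyon's integral for the Green function of an isoradial graph [8], which concerns the infinite plane without boundary.

In this paper we solve finite cobwebs that have neither property. The potentials are still products of two factors, but each factor now depends on both coordinates and solves a $2\times2$ linear problem over the whole network. The resistance between any two nodes comes out as a sum over the $M$ roots of an explicit polynomial. The IKW formula and all product cobwebs are special cases.

Several tools are borrowed. Our matrices are Lax matrices of Hirota's equation, whose role in discrete function theory is explained in [9]. The description of a cylindrical network by elementary moves is close to that in [10]. The recursion in Sec. IV is related to Richards' method in circuit synthesis [11] and to pole swapping in numerical linear algebra [12]. To our knowledge, the use of two such linear problems to solve a finite network with boundaries is new.

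The paper is arranged as follows. Section II sets up the Kirchhoff equations on a general cobweb, and Sec. III derives the resistance formula. Section IV constructs the solvable $M\times N$ cobwebs and counts their parameters. Section V gives the elementary cases and extends the TZY formula. Spanning trees are treated in Sec. VI, and Sec. VII is a summary.

## II. Formulation of two-point resistance

Let $\Delta$ be the Laplacian with the row and column of the center $O$ removed, and let $G=\Delta^{-1}$. Then $G(u,v)$ is the potential at $u$ when a unit current enters at $v$ and $O$ is grounded. As in [3],
$$
R(u,v)=G(u,u)+G(v,v)-2G(u,v),\qquad R(O,v)=G(v,v). \tag{1}
$$

By a cobweb we mean a center $O$ and $M$ concentric rings, with non-crossing spokes between consecutive rings. The center counts as ring $0$. Rings may have different numbers of nodes, and a node may carry any number of spokes.

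Give the nodes of ring $y$ the level $2y$, the faces between rings $y-1$ and $y$ the level $2y-1$, and the outer face the level $2M+1$. A *cut* is a chain $p_0=O,p_1,\dots,p_{2M+1}$, where $p_k$ has level $k$ and consecutive members are incident. The pair $(p_{k-1},p_k)$ is *link* $k$.

A *move* at level $k$, with $1\le k\le 2M$, advances $p_k$ to the next member $p_k'$ of its level. It replaces links $k$ and $k+1$ by new ones. For odd $k$ the move crosses the spoke $p_{k-1}p_{k+1}$. For even $k$ it runs along the ring resistor $p_kp_k'$, which separates the faces $p_{k\pm1}$.

We specify a cobweb by a sequence of moves that takes a cut once around $O$ and passes each resistor once. Repeating the sequence unrolls the cobweb into a periodic strip. We write $p^+$ for the copy of $p$ one turn ahead.

On the strip, assign potentials $V$ to nodes and mesh currents $\psi$ to faces, with $V=0$ at $O$ and $\psi=0$ on the outer face. If a move passes a conductance $c$, Ohm's law reads
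$$
\begin{aligned}
\psi(p_k')-\psi(p_k)&=c\,[V(p_{k+1})-V(p_{k-1})], && k\ \text{odd},\\
\psi(p_{k+1})-\psi(p_{k-1})&=c\,[V(p_k)-V(p_k')], && k\ \text{even}.
\end{aligned}\tag{2}
$$
Current is then conserved at every ring node. Each equation determines one new value, so a solution is fixed by its $2M$ values on one cut.

The current passed forward across a cut at the node $p_k$ is $\psi(p_{k+1})-\psi(p_{k-1})$. Let $v=p_j$ lie on a cut, and suppose that a solution of (2) satisfies
$$
V(p_k^+)=V(p_k),\qquad
\psi(p_k^+)-\psi(p_k)=\begin{cases}1,&k<j,\\0,&k>j,\end{cases}\tag{3}
$$
at the nodes and faces of that cut. Gluing the two ends of one turn then leaves a unit source at $v$ and none at any other ring node. Hence $G(u,v)=V(u)$, where $u$ is taken in the turn that starts at this cut. We use this convention for $u$ throughout.

## III. New formulation

*The class of networks.* Let each link $k$ with $2\le k\le2M$ carry real numbers $\alpha,\beta,\gamma,\delta$ such that
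$$
\gamma>0,\qquad\delta>0,\qquad\alpha\beta+\gamma\delta=1,
$$
and put $\mu=\gamma\delta$. Link $1$ carries only a number $\gamma>0$, and link $2M+1$ only a number $\delta>0$. Subscripts refer to the current cut, and primes to the cut after a move.

We call the cobweb *integrable* if two conditions hold. First, a move at level $k$ preserves each of the following quantities that is defined:
$$
\begin{gathered}
\gamma_k+\gamma_{k+1},\quad\delta_k+\delta_{k+1},\quad\gamma_k\delta_{k+1},\quad\delta_k\gamma_{k+1},\\
\alpha_k+\alpha_{k+1},\quad\beta_k+\beta_{k+1},\quad\alpha_k\beta_{k+1},\quad\beta_k\alpha_{k+1}.
\end{gathered}\tag{4}
$$
Only two of these are defined for $k=1$, and only two for $k=2M$. Second, the conductance passed by the move is positive and equals
$$
c=\frac{\beta_{k+1}-\beta'_{k+1}}{\gamma_k+\gamma_{k+1}}\quad(k\ \text{odd}),\qquad
c=\frac{\delta_k+\delta_{k+1}}{\alpha_k'-\alpha_k}\quad(k\ \text{even}).\tag{5}
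$$
Such networks are constructed in Secs. IV and V.

For $\sigma>0$ put $\tau=\sqrt{1+\sigma^2}$, and attach to each of the links $2,\dots,2M$ the matrices
$$
A=\begin{pmatrix}\tau&\alpha\\ \beta&\tau\end{pmatrix},\qquad
B=\begin{pmatrix}\sigma&\gamma\\-\delta&\sigma\end{pmatrix},\qquad
\det A=\det B=n^2,\quad n=\sqrt{\sigma^2+\mu}.
$$
The adjugate, written $\#$, reverses the signs of the off-diagonal entries. Condition (4) says that a move preserves
$$
\begin{aligned}
&A_{k+1}A_k\ \text{ and }\ B_{k+1}B_k, && 2\le k\le2M-1,\\
&B_2\,(\gamma_1,\sigma)^T, && k=1,\\
&B_{2M}^{\#}\,(\sigma,\delta_{2M+1})^T, && k=2M.
\end{aligned}\tag{6}
$$
Consider vectors $X=(f,\tilde f)^T$ and $Y=(h,\tilde h)^T$, defined on levels $1,\dots,2M$ of the strip, that obey
$$
n_kX_k=A_kX_{k-1},\qquad n_kY_k=B_kY_{k-1}\tag{7}
$$
on every cut. Here $X_k$ is the value at $p_k$. By (6), the two routes around an interior move give the same result. Each system in (7) therefore has a unique solution with a given value at one point.

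Again by (6), each of the boundary conditions
$$
Y_1\parallel(\gamma_1,\sigma)^T,\qquad Y_{2M}\parallel(\sigma,\delta_{2M+1})^T\tag{8}
$$
holds on all cuts if it holds on one. A move at level $1$ multiplies the first constant of proportionality by $n_2'/n_2>0$.

*Product solutions.* If $Y$ satisfies both conditions (8), then for every solution $X$ the functions
$$
V=fh\ \text{ on nodes},\qquad\psi=\tilde f\tilde h\ \text{ on faces}\tag{9}
$$
solve (2).

To see this, let $k$ be odd. Subtract the first rows of $n_{k+1}Y_{k+1}=B_{k+1}Y_k$ and $n_kY_{k-1}=B_k^\#Y_k$, before and after the move. This gives
$$
\begin{aligned}
(\gamma_k+\gamma_{k+1})\,\tilde h_k&=n_{k+1}h_{k+1}-n_kh_{k-1},\\
(\gamma_k+\gamma_{k+1})\,\tilde h_k'&=n'_{k+1}h_{k+1}-n'_kh_{k-1}.
\end{aligned}
$$
Next subtract the second rows of $n_{k+1}X_k=A^\#_{k+1}X_{k+1}$ and of its primed version, and do the same with $n_kX_k=A_kX_{k-1}$. Since $\beta_k'-\beta_k=\beta_{k+1}-\beta'_{k+1}$, we get
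$$
\begin{aligned}
(\beta_{k+1}-\beta'_{k+1})\,f_{k+1}&=n'_{k+1}\tilde f'_k-n_{k+1}\tilde f_k,\\
(\beta_{k+1}-\beta'_{k+1})\,f_{k-1}&=n'_k\tilde f'_k-n_k\tilde f_k .
\end{aligned}
$$
The four relations combine into
$$
(\beta_{k+1}-\beta'_{k+1})(f_{k+1}h_{k+1}-f_{k-1}h_{k-1})=(\gamma_k+\gamma_{k+1})(\tilde f_k'\tilde h_k'-\tilde f_k\tilde h_k),
$$
which is the first equation of (2). For $k=1$, the first two relations hold without the level-$0$ terms by (8), and the fourth is not needed.

For even $k$ the other rows give
$$
\begin{aligned}
(\delta_k+\delta_{k+1})\,h_k&=n_k\tilde h_{k-1}-n_{k+1}\tilde h_{k+1},&
(\alpha_k'-\alpha_k)\,\tilde f_{k-1}&=n_k'f_k'-n_kf_k,\\
(\delta_k+\delta_{k+1})\,h'_k&=n'_k\tilde h_{k-1}-n'_{k+1}\tilde h_{k+1},&
(\alpha_k'-\alpha_k)\,\tilde f_{k+1}&=n'_{k+1}f_k'-n_{k+1}f_k .
\end{aligned}
$$
These yield the second equation of (2) in the same way. For $k=2M$, the terms of level $2M+1$ are absent by (8).

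*Eigenvalues.* On a cut define the polynomials
$$
\mathcal Y_k=B_k\cdots B_2\binom{\gamma_1}{\sigma},\qquad
\mathcal Z_k=B^\#_{k+1}\cdots B^\#_{2M}\binom{\sigma}{\delta_{2M+1}},\qquad
P(\sigma)=\det(\mathcal Z_k,\mathcal Y_k).\tag{10}
$$
The determinant does not depend on $k$. Evaluating it at a level next to the one moved, and using (6), shows that it does not depend on the cut either. Conditions (8) are compatible exactly when $P=0$.

The components of $\mathcal Y_k$ have degrees $k-1$ and $k$, and the second is monic. Those of $\mathcal Z_k$ have degrees $2M+1-k$ and $2M-k$, and the first is monic. Each is even or odd according to its degree. Hence $P=\sigma Q(\sigma^2)$, with $Q$ monic of degree $M$.

To locate the roots, put any positive $\delta$ on link $1$ and any positive $\gamma$ on link $2M+1$. Then $P$ is the second component of $B_{2M+1}\cdots B_1(0,1)^T$. Since
$$
\det(Y,BY)=-\delta h^2-\gamma\tilde h^2<0,
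$$
each factor turns a real vector clockwise through an angle in $(0,\pi)$. The total angle is continuous in $\sigma$, equals $(2M+1)\pi/2$ at $\sigma=0$, and tends to $0$ as $\sigma\to\infty$. It therefore takes each value $(m+\frac12)\pi$, $m=0,\dots,M-1$, at some $\sigma_m>0$. The $M$ distinct numbers $\sigma_m^2$ are all the roots of $Q$.

Let $Y$ and $Z$ solve the second system in (7) and satisfy the first and the second condition in (8), respectively. Their determinant $W=\det(Z,Y)$ is the same at all points. At $\sigma=\sigma_m$ we have $Z=\kappa Y$ with $\kappa\ne0$. With a dot denoting $d/d\sigma$,
$$
\dot W=\kappa\det(Y,\dot Y)-\kappa^{-1}\det(Z,\dot Z).
$$
We evaluate this at $p_{2M}$. By (8), $\det(Y,\dot Y)=h_1^2/\gamma_1$ at $p_1$, and $\det(Z,\dot Z)=-\kappa^2\tilde h_{2M}^2/\delta_{2M+1}$ at $p_{2M}$. The logarithmic derivative of $B/n$ is $(\sigma-B)/n^2$, so $\det(Y,\dot Y)$ increases across link $k$ by $(\delta_kh_k^2+\gamma_k\tilde h_k^2)/n_k^2$. Thus $\dot W=\kappa\nu$, where
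$$
\nu=\frac{h_1^2}{\gamma_1}+\sum_{k=2}^{2M}\frac{\delta_kh_k^2+\gamma_k\tilde h_k^2}{\sigma^2+\mu_k}+\frac{\tilde h_{2M}^2}{\delta_{2M+1}}>0.\tag{11}
$$
In particular, $\nu$ does not depend on the cut. One turn multiplies $Y$ by a positive constant and $\nu$ by its square. The constant is therefore $1$, and $Y$ is periodic when $\sigma=\sigma_m$.

*Completeness.* Write $\langle\cdot\rangle$ for the first component of a vector at a node and for the second component at a face. Fix a cut. Let $X^j$ be the solution whose value at $p_j$ is $(0,1)^T$ for even $j$ and $(1,0)^T$ for odd $j$. We claim that, for $1\le j,k\le2M$,
$$
\sum_{m=0}^{M-1}\left[\frac{2}{\tau\nu}\,\langle Y_j\rangle\langle Y_k\rangle\langle X^j_k\rangle\right]_{\sigma=\sigma_m}=\varepsilon_{jk},\tag{12}
$$
where $\varepsilon_{jk}=1$ if $\min(j,k)$ is odd and $\max(j,k)$ is even, and $\varepsilon_{jk}=0$ otherwise.

Put $i=\min(j,k)$ and $l=\max(j,k)$, and consider
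$$
F=\frac{\langle Y_i\rangle\langle Z_l\rangle\langle X_k^j\rangle}{\sigma\tau W}
=\frac{\langle\mathcal Y_i\rangle\langle\mathcal Z_l\rangle\,E}{\sigma\tau P}.
$$
All factors $n$ have cancelled. Here $E$ is an entry of $A_l\cdots A_{i+1}$ or of its adjugate. If $l-i$ is odd, it is a diagonal entry, monic of degree $l-i$ in $\tau$. Otherwise it is off-diagonal and has lower degree.

In both cases $E$ is odd in $\tau$, while $\langle\mathcal Y_i\rangle$ and $\langle\mathcal Z_l\rangle$ are odd in $\sigma$. Hence $F$ is a polynomial in $\lambda=\sigma^2$ divided by $Q(\lambda)$. Its residue at $\lambda=\sigma_m^2$ is the $m$th term of (12), because $dW/d\lambda=\kappa\nu/(2\sigma)$ there.

The three factors in the numerator have total degree at most $2M+1$. This degree is reached, with leading coefficient $1$, exactly when $i$ is odd and $l$ is even. So $\lambda F\to\varepsilon_{jk}$ as $\lambda\to\infty$, and summing the residues proves (12).

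The matrix $\varepsilon$ is nonsingular. It vanishes between levels of equal parity, and its node–face block is triangular with unit diagonal. By (12), each of its rows lists the values on the cut of some combination of the solutions (9). These $2M$ solutions, two for each $m$, are therefore a basis of the solutions of (2).

*The resistance.* At $\sigma=\sigma_m$, let $U_m(q,p)$ be the matrix of determinant $1$ with $X(q)=U_m(q,p)X(p)$. It is the product of the matrices $(A/n)^{\pm1}$ along any path of links from $p$ to $q$. Define
$$
D_m(q,p)=[U_m(q,p)]_{12}=-D_m(p,q),\qquad t_m=\operatorname{tr}U_m(p^+,p).
$$
The trace does not depend on $p$.

Let $\Delta(z)$ be the Laplacian acting on potentials with $V(p^+)=zV(p)$ and $V(O)=0$. An eigenvector of $U_m(p^+,p)$ with eigenvalue $z$ gives, through (9), a null vector of $\Delta(z)$. This vector is nonzero, since $V=0$ forces $\psi=0$ in (2). For $|z|=1$, however, the quadratic form of $\Delta(z)$ is the dissipated power, which is positive definite. Hence $|t_m|>2$.

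Now let $v=p_j$ and $T=U_m(v^+,v)$. For each $m$ choose the solution with
$$
X(v)=(T-1)^{-1}\binom01=\frac{1-T^{-1}}{t_m-2}\binom01 .
$$
Then $X(p^+)-X(p)=X^j(p)$ for all $p$. Add the corresponding solutions (9) with coefficients $2h(v)/(\tau\nu)$. By (12), the sum satisfies (3). With the subscript $m$ denoting values at $\sigma_m$, we conclude that
$$
G(u,v)=\sum_{m=0}^{M-1}\frac{2h_m(u)h_m(v)}{\tau_m\nu_m}\,\frac{D_m(u,v)+D_m(v^+,u)}{t_m-2}.
$$
Equation (1) now gives
$$
R(u,v)=\sum_{m=0}^{M-1}\frac{2}{\tau_m\nu_m(t_m-2)}\Big\{h_m(u)^2D_m(u^+,u)+h_m(v)^2D_m(v^+,v)-2h_m(u)h_m(v)\big[D_m(u,v)+D_m(v^+,u)\big]\Big\},\tag{13}
$$
$$
R(O,v)=\sum_{m=0}^{M-1}\frac{2h_m(v)^2D_m(v^+,v)}{\tau_m\nu_m(t_m-2)}.\tag{14}
$$
Equations (13) and (14) are our main result. They hold for every integrable cobweb, and the normalization of $Y$ cancels from them.

## IV. The inhomogeneous cobweb resistor network

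We now construct integrable conductances on the $M\times N$ cobweb of [3], for all $M$ and $N$. Its nodes are $(x,y)$ with $x$ taken modulo $N$, and its faces sit at $(x+\frac12,y-\frac12)$. The sweep makes all odd moves, then all even moves, and repeats this $N$ times.

Each of the links $2,\dots,2M$ is half a diagonal of a face. Read outward, it leans either forward or backward. A forward link is bisected by a line $x+y=j+\frac12$, and a backward link by a line $x-y=i+\frac12$. Before a move at level $k$, link $k$ leans backward and link $k+1$ leans forward. After the move the opposite holds.

*Construction.* The following data can be chosen freely.

- **(a)** Two $N$-periodic sequences $\mu_j^+$ and $\mu_i^-$ in $(0,1)$, one period of the first being a rearrangement of one period of the second. Forward links on line $j$ get $\mu=\mu_j^+$, and backward links on line $i$ get $\mu=\mu_i^-$.
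- **(b)** Positive numbers $\gamma_1,\dots,\gamma_{2M},\delta_{2M+1}$ on an initial cut.
- **(c)** The values of $\alpha$ on the $2N$ links numbered $2$, positive on forward links and negative on backward links.

The remaining variables on these links follow from $\gamma\delta=\mu$ and $\alpha\beta=1-\mu$.

The variables $\alpha,\beta$ are propagated outward. For each move at level $k$ with $2\le k\le2M-1$, set
$$
(\alpha_{k+1},\beta_{k+1},\alpha'_{k+1},\beta'_{k+1})=\Big(\rho\beta_k',\ \frac{\alpha_k'}{\rho},\ \rho\beta_k,\ \frac{\alpha_k}{\rho}\Big),\qquad\rho=\frac{\alpha_k'-\alpha_k}{\beta_k'-\beta_k}.\tag{15}
$$
Every link numbered $k+1$ takes part in exactly one such move. The result is periodic, respects (a), and keeps the sign pattern of (c).

The variables $\gamma,\delta$ are propagated forward. For the same moves, set
$$
(\gamma_k',\delta_k',\gamma'_{k+1},\delta'_{k+1})=\Big(\rho'\delta_{k+1},\ \frac{\gamma_{k+1}}{\rho'},\ \rho'\delta_k,\ \frac{\gamma_k}{\rho'}\Big),\qquad\rho'=\frac{\gamma_k+\gamma_{k+1}}{\delta_k+\delta_{k+1}}.\tag{16}
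$$
At level $1$, with $\mu_2'$ prescribed by (a), set
$$
\delta_2'=\frac{\gamma_1\delta_2+\mu_2'}{\gamma_1+\gamma_2},\qquad\gamma_2'=\frac{\mu_2'}{\delta_2'},\qquad\gamma_1'=\frac{\gamma_1\delta_2}{\delta_2'}.\tag{17}
$$
At level $2M$ use (17) with $(\gamma_1,\gamma_2,\delta_2,\mu_2)$ replaced by $(\delta_{2M+1},\delta_{2M},\gamma_{2M},\mu_{2M})$.

Substitution shows that (15)–(17) satisfy (4). All $\gamma$ and $\delta$ remain positive, and the sign pattern makes every conductance (5) positive.

*Closure.* It remains to show that $\gamma$ and $\delta$ return to their initial values after one turn. The invariance of $P$ and the location of its roots were derived without using periodicity, so we may use them here.

At each of the $2M+1$ roots $0,\pm\sigma_m$ of $P$ there is a number $\omega$ with
$$
\mathcal Y_{2M}=\omega\,(\sigma,\delta_{2M+1})^T .
$$
Moves below level $2M$ leave $\omega$ unchanged. Applying $B^\#_{2M}$ gives $n_{2M}^2\mathcal Y_{2M-1}=\omega\mathcal Z_{2M-1}$, and a move at level $2M$ preserves both of these vectors. Such a move therefore multiplies $\omega$ by $(\sigma^2+\mu'_{2M})/(\sigma^2+\mu_{2M})$. Over one turn the factor is
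$$
\prod_{j=1}^N\frac{\sigma^2+\mu_j^+}{\sigma^2+\mu_j^-}=1,
$$
by (a). So all the numbers $\omega$ return.

Let $\Omega$ be the polynomial of degree at most $2M$ that takes these $2M+1$ values. The second component of $\mathcal Y_{2M}$ is monic of degree $2M$ and equals $\delta_{2M+1}\Omega$. Hence $\delta_{2M+1}$ and this component both return. The first component has degree $2M-1$ and takes the values $\sigma\omega$, so it returns too.

Finally, for $k\ge2$, $\mathcal Y_k$ and $\mu_k$ determine $B_k$. At $\sigma=\sqrt{-\mu_k}$ the vector $\mathcal Y_k$ is nonzero, because $P$ has only real roots. It lies in the range of the singular matrix $B_k$, which is spanned by $(\sigma,-\delta_k)^T$. This fixes $\delta_k$, then $\gamma_k$, and then $\mathcal Y_{k-1}$. Descending from $k=2M$ recovers all the data of the initial cut.

Thus every choice of (a)–(c) gives an integrable cobweb, to which (13) and (14) apply. Once the $\sigma_m$ are known, each term needs $O(M+N)$ multiplications of $2\times2$ matrices.

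*Product cobwebs.* Suppose that all $\mu$ are equal. By (16) and (17), $\gamma_k$ and $\delta_k$ do not depend on the cut. By (15), $|\alpha|$ and $|\beta|$ depend only on the horizontal position of the link. Call them $a_e$ and $b_e$, where $e=2x$ for links spanning $[x-\frac12,x]$ and $e=2x+1$ for links spanning $[x,x+\frac12]$. The spoke ending at $(x,y)$ and the ring resistor from $(x,y)$ to $(x+1,y)$ then have conductances
$$
c_{\rm spoke}=\frac{b_{2x}+b_{2x+1}}{\gamma_{2y-1}+\gamma_{2y}},\qquad
c_{\rm ring}=\frac{\delta_{2y}+\delta_{2y+1}}{a_{2x+1}+a_{2x+2}}.\tag{18}
$$

Every product cobweb has this form. A common rescaling of the link variables leaves (18) unchanged. It is therefore enough to give the four sums prescribed positive values with $\alpha\beta=\gamma\delta=\delta_{2M+1}=\epsilon$, for some $\epsilon>0$. The equations take the form $b_{2x}=\text{const}-\epsilon/a_{2x+1}$, and similarly for $a_{2x+1}$, $\gamma_{2y-1}$ and $\delta_{2y}$. They have a positive solution at $\epsilon=0$, and hence for small $\epsilon$ by the implicit function theorem.

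*Number of parameters.* The product cobwebs form a family of dimension $2M+2N-2$. To see how much larger our class is, let $M\ge4$. We linearize at the point where all link variables have modulus $2^{-1/2}$ and all conductances equal $1$.

First keep $\mu$ fixed. The variations of the sums in (18) are then free, apart from one relation among the $x$-dependent sums, which can be absorbed in the $y$-dependent ones. This gives all $2M+2N-2$ product directions.

Next take $\mu_j^\pm=\frac12+\epsilon g_j$, keeping $\alpha=\beta$ in (c) and $\gamma=\delta$ on links $2,\dots,2M$ of the initial cut. Then $\alpha=\beta$ everywhere, by (15). The linearization of (4) preserves $\gamma-\delta$ on each of the links $2,\dots,2M$, so $\gamma=\delta$ to first order. For $2\le y\le M$, Eq. (5) gives
$$
\ln c_{\rm spoke}=-\epsilon\,(g_{x-y}+g_{x+y-1})+O(\epsilon^2).
$$
This is a product direction only if its mixed difference in $x$ and $y$ vanishes. Writing $g''$ for the second difference of $g$, this requires $g''_{x+y}=g''_{x-y}$ for $y=2,3$ and all $x$. Then $g''$ has period $2$, and the periodic sequence $g$ is a combination of $1$ and $(-1)^j$.

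There are thus at least $N-2$ new directions. The map from (a)–(c) to the conductances has rank at least
$$
2M+3N-4 .
$$

## V. Isoradial cobwebs and extension of the TZY formula

The terms of (13) become elementary when
$$
\alpha_k=\beta_k=\cos\theta_k,\qquad\gamma_k=\delta_k=s_k=\sin\theta_k,\qquad0<\theta_k<\pi .
$$
For the end links we write $s_1=\gamma_1$ and $s_{2M+1}=\delta_{2M+1}$.

Conditions (4) and (5) hold if each interior move exchanges two angles $\theta_k>\theta_{k+1}$. The conductance is then $\tan\frac12(\theta_k-\theta_{k+1})$ for a spoke and $\cot\frac12(\theta_k-\theta_{k+1})$ for a ring resistor. These are the weights of rhombic, or isoradial, lattices [8,13]. A move at level $1$ or $2M$ may keep or exchange the two values of $s$ involved, provided that (5) is positive. Any sequence of such moves that contains every level and restores the initial data defines an integrable cobweb.

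Put
$$
\varphi_k=\arctan(s_k/\sigma),\qquad\tanh\Lambda_k=\cos\theta_k/\tau .
$$
Then $B_k/n_k$ is a rotation through $\varphi_k$, and $A_k/n_k$ is a hyperbolic rotation through $\Lambda_k$. We may take $Y=(\sin\eta,\cos\eta)^T$, with $\eta(p_k)=\varphi_1+\dots+\varphi_k$. The eigenvalues and the norms (11) are given by
$$
\sum_{k=1}^{2M+1}\arctan\frac{s_k}{\sigma_m}=\Big(m+\frac12\Big)\pi,\qquad
\nu_m=\sum_{k=1}^{2M+1}\frac{s_k}{\sigma_m^2+s_k^2}.\tag{19}
$$
Let $\xi_m$ be the sum of $\pm\Lambda$ along a path of links from $v$ to $u$, with the plus sign for outward steps. Let $2\Xi_m$ be the same sum over one turn. Then $D_m(u,v)=\sinh\xi_m$ and $t_m=2\cosh2\Xi_m$. With $S_u=\sin\eta(u)$ evaluated at $\sigma_m$, Eq. (13) becomes
$$
R(u,v)=\sum_{m=0}^{M-1}\frac{(S_u^2+S_v^2)\cosh\Xi_m-2S_uS_v\cosh(\Xi_m-\xi_m)}{\tau_m\nu_m\sinh\Xi_m}.\tag{20}
$$
For a node $v$ on the outer ring, let $s_v$ be the value of $s_{2M+1}$ on a cut through it. By (19), $S_v^2=\cos^2\varphi_{2M+1}$, and (14) gives
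$$
R(O,v)=\sum_{m=0}^{M-1}\frac{\sigma_m^2}{\sigma_m^2+s_v^2}\,\frac{\coth\Xi_m}{\tau_m\nu_m}.\tag{21}
$$
This is the extension of the TZY formula.

As a first example, take any sequence $\theta_j\in(0,\pi/2)$ that has both periods $N$ and $2M+1$. It contains $\gcd(N,2M+1)$ free angles. On the $M\times N$ cobweb, give forward links on line $j$ the angle $\theta_j$, and backward links on line $i$ the angle $\pi-\theta_i$. Let the end moves exchange the values of $s$. This is consistent at the outer ring because $\theta_{x+M}=\theta_{x-M-1}$. The resistors are
$$
r_{\rm spoke}=\tan\frac{\theta_{x-y}+\theta_{x+y-1}}2,\qquad
r_{\rm ring}=\cot\frac{\theta_{x-y}+\theta_{x+y}}2 .
$$
Let $\varphi_j$ and $\Lambda_j$ be computed from $\theta_j$, and define $L$ by $L_{j+1}-L_j=\Lambda_j$. For $v=(x_1,y_1)$ and $u=(x_2,y_2)$ with $0\le x_2-x_1\le N$, Eq. (20) holds with
$$
\eta(x,y)=\sum_{j=x-y}^{x+y-1}\varphi_j,\qquad
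\xi=L_{x_2+y_2}-L_{x_1+y_1}+L_{x_2-y_2}-L_{x_1-y_1},\qquad
\Xi=\sum_{j=1}^N\Lambda_j .
$$
If all angles equal $\theta$, the ring and spoke resistors are $r=\cot\theta$ and $s=\tan\theta$. In that case
$$
\varphi=\frac{(m+\frac12)\pi}{2M+1},\qquad\sinh\Lambda=\sqrt{r/s}\,\sin\varphi,\qquad\tau_m\nu_m=\frac{(2M+1)\sinh2\Lambda}{2r}.
$$
Equations (20) and (21) then reduce to the IKW and TZY formulas. General $r$ and $s$ follow by an overall scaling.

As a second example, take the equilateral triangular lattice with its rows as rings. Its links make angles $\pi/6$, $\pi/2$ and $5\pi/6$ with the rows, and its bulk conductances are $1/\sqrt3$. Among $s_2,\dots,s_{2M}$, the value $\frac12$ occurs $M$ times and the value $1$ occurs $M-1$ times.

Let the end moves keep the values of $s$. The spokes at $O$ then have conductance $\sqrt3/(s_1+\frac12)$, and the outer ring resistors have conductance $(s_{2M+1}+\frac12)/\sqrt3$, for any $s_1,s_{2M+1}>0$. Replacing three successive interior moves at levels $k,k+1,k$ by moves at levels $k+1,k,k+1$ is a star–triangle transformation. Repeating it produces irregular cobwebs, and (20) gives the resistance between any two of their nodes, old or new.

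## VI. Spanning trees on inhomogeneous cobwebs

The spanning tree generating function, with the conductances as weights, is $Z^{\rm Sp}=\det\Delta(1)$.

We use Forman's extension of the matrix-tree theorem [14]. It states that $\det\Delta(z)$ is a sum over spanning subgraphs in which the component of $O$ is a tree and every other component has exactly one cycle, which winds around $O$. The weight of a subgraph is the product of its conductances times $2-z-z^{-1}$ for each cycle.

Every such cycle meets every cut in a node, so there are at most $M$ cycles. If there are $M$, they are nested and meet each cut in order, so they are the rings. Hence $\det\Delta(z)$ is a polynomial of degree $M$ in $z+z^{-1}$. Its leading coefficient is $(-1)^M$ times the product of all ring conductances.

Since $|t_m|>2$, each matrix $U_m(p^+,p)$ is diagonalizable. By Sec. III, the $2M$ eigenvectors of these matrices give linearly independent null vectors of $\Delta(z)$ at the corresponding eigenvalues $z$. They account for all $2M$ zeros of $\det\Delta(z)$, with multiplicity. Setting $z=1$, we obtain for every integrable cobweb
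$$
Z^{\rm Sp}=\prod_{\text{ring resistors}}c\;\prod_{m=0}^{M-1}(t_m-2).\tag{22}
$$
In the isoradial case $t_m-2=4\sinh^2\Xi_m$. For the uniform cobweb, (22) is the double product of [3] with the product around the ring carried out.

A small case can be checked by hand. Take $M=N=2$, $\mu_0^\pm=\frac15$, $\mu_1^\pm=\frac45$ and $\alpha=\beta$. On the cut just before the spokes at $x=0$, take $(\gamma_1,\dots,\gamma_4,\delta_5)=(1,1,1,2,1)/\sqrt5$. The inner spokes then have conductance $\frac32$ and the outer spokes have conductance $1$. The inner ring has conductances $\frac94,\frac12$ and the outer ring has $\frac12,\frac32$. Here $25Q=25\lambda^2-70\lambda+9$. Equations (14) and (22) give $R(O,v)=73/78$ for an outer node and $Z^{\rm Sp}=117/2$, in agreement with the $4\times4$ matrix $\Delta$.

## VII. Summary and discussions

We have shown that the single-sum form of the cobweb resistance requires neither rotational symmetry nor a product structure. For every cobweb satisfying the local conditions (4) and (5), the two-point resistances are given by (13) and (14), and the spanning tree generating function by (22). On the $M\times N$ lattice the class contains all product cobwebs and, for $M\ge4$, has at least $N-2$ further parameters. Its isoradial members obey the elementary formulas (20) and (21), which include those of IKW and TZY.

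Two limitations remain. The eigenvalues $\sigma_m$ are in general given only as roots of $Q$, or of the monotone equation (19). Also, the family of Sec. IV has $O(M+N)$ parameters, whereas an arbitrary $M\times N$ cobweb has $2MN$. We have not determined whether it is the largest family that admits solutions of the form (9).

## References

[1] F. Y. Wu, J. Phys. A **37**, 6653 (2004).

[2] Z.-Z. Tan, L. Zhou and J.-H. Yang, J. Phys. A **46**, 195202 (2013).

[3] N. Sh. Izmailian, R. Kenna and F. Y. Wu, J. Phys. A **47**, 035003 (2014); arXiv:1310.1335.

[4] N. Sh. Izmailian and R. Kenna, arXiv:1401.4463 and arXiv:1406.5045.

[5] J. W. Essam, Z.-Z. Tan and F. Y. Wu, arXiv:1404.2828; Z.-Z. Tan, J. W. Essam and F. Y. Wu, arXiv:1404.2350.

[6] Z.-Z. Tan, arXiv:1407.3693; Sci. Rep. **5**, 11266 (2015); Z.-Z. Tan and Z. Tan, Commun. Theor. Phys. **72**, 055001 (2020).

[7] R. B. Ellis, arXiv:math/0309080; C. Araúz, A. Carmona, A. M. Encinas and M. Mitjana, Discrete Appl. Math. **263**, 22 (2019).

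[8] R. Kenyon, Invent. Math. **150**, 409 (2002).

[9] A. I. Bobenko, C. Mercat and Yu. B. Suris, J. Reine Angew. Math. **583**, 117 (2005); arXiv:math/0402097.

[10] T. Lam and P. Pylyavskyy, SIAM J. Appl. Math. **72**, 767 (2012); arXiv:1104.4998.

[11] P. I. Richards, Duke Math. J. **14**, 777 (1947).

[12] D. Camps, K. Meerbergen and R. Vandebril, SIAM J. Matrix Anal. Appl. **40**, 943 (2019).

[13] R. J. Duffin, J. Combin. Theory **5**, 258 (1968); C. Mercat, Commun. Math. Phys. **218**, 177 (2001).

[14] R. Forman, Topology **32**, 35 (1993); R. Kenyon, Ann. Probab. **39**, 1983 (2011).
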